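\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\Bisim}{\mathrm{BisimFD}}
\newcommand{\Equ}{\mathrm{EquSLP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\leP}{\le_{\mathrm{P}}}
\newcommand{\leNP}{\le_{\mathrm{NP}}}

\title{A Trichotomy for Bisimilarity of Finitary Diagrams}
\author{Claude}
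\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubut (RAMiCS 2020) proved that bisimilarity of finitary diagrams is in EXPSPACE. Bl\"aser, Dutta, and Okyay (ICALP 2026) lowered this bound to NEXP, and to PSPACE over finite fields.

We show that the problem is in PSPACE over every finitely generated field, and that there are three cases. Over finite fields, it is in $\NP\cap\coAM$. In characteristic zero, which includes real diagrams with rational entries, it is in $\MA\cap\coAM$. In these two cases it is therefore not NP-hard unless the polynomial hierarchy collapses. Over all remaining finitely generated fields, such as $\F_2(t)$, it is PSPACE-complete. We also prove that the problem is always at least as hard as code equivalence and graph isomorphism, and that in characteristic zero it belongs to NP if and only if arithmetic circuit identity testing does.
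\end{abstract}

\section{Introduction}

Two systems are bisimilar if each can imitate every step of the other. Dubut, Goubault, and Goubault-Larrecq \cite{DGG} carried this notion over to diagrams, that is, functors on small categories, in order to compare directed spaces by their natural homology. Its algorithmic version concerns the \emph{finitary diagrams} of Dubut \cite{Dubut}, which attach vector spaces to the elements of a finite poset and linear maps to its comparabilities. A bisimulation must match poset elements and also supply compatible isomorphisms between their spaces. The same two elements may have to be matched by many different isomorphisms, depending on how they were reached. This is what makes the decision problem, called $\Bisim$, difficult.

\subsection{Previous results}

Dubut \cite{Dubut} guesses a bisimulation of exponential size with unknown isomorphisms. The conditions on the unknowns form a sentence in his existential theory of invertible matrices (ETIM), and he obtains $\Bisim_\Rset\in\mathsf{EXPSPACE}$. Bl\"aser, Dutta, and Okyay \cite{BDO} give a randomized polynomial-time algorithm for ETIM and deduce $\Bisim\in\NEXP$. Over finite fields, they obtain $\PSPACE$ by evaluating a quantified formula of polynomial depth. We know of no better upper bounds and of no earlier hardness result for $\Bisim$.

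An ETIM sentence says that two representations of a quiver are isomorphic, so over $\Q$ it can even be decided in deterministic polynomial time \cite{CIK}. A faster solver does not improve the $\NEXP$ bound, however, since the guessed sentence is still exponentially long.

\subsection{Our contributions}

We work with generators of bisimulations and never list their triples. The results are as follows, where $K$ is a finitely generated field containing the input entries and $\Equ$ is identity testing for arithmetic circuits.
\begin{center}
\begin{tabular}{l|l|l|l}
$K$ & bound in \cite{BDO} & new upper bound & hard for\\ \hline
finite & $\PSPACE$ & $\NP\cap\coAM$ & code equivalence\\
characteristic $0$ & $\NEXP$ & $\MA\cap\coAM$ & code equivalence, $\Equ$\\
infinite, characteristic $p$ & $\NEXP$ & $\PSPACE$ & $\PSPACE$
\end{tabular}
\end{center}
Allowing isomorphisms over a larger field does not change the problem. So the second row includes the problem $\Bisim_\Rset$ of \cite{Dubut,BDO}. In that row, $\Bisim$ is equivalent to $\Equ$ under nondeterministic reductions. Replacing $\MA$ by $\NP$ is thus the same as putting identity testing in $\NP$, which is open and implies circuit lower bounds \cite{KI}. The third row shows that $\PSPACE$ is the optimal bound valid for all fields.

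The closest precedent for our approach is the work of Murawski, Ramsay, and Tzevelekos \cite{MRT}. They put bisimilarity of certain register automata in $\NP$ by guessing generators of permutation groups. We apply this idea to matrix groups, which in general are infinite. Our interactive proof builds on the protocol for graph non-isomorphism \cite{GMW}. Our $\PSPACE$ algorithm treats $p$-groups layer by layer, in the manner of Luks and McKenzie \cite{LM}.

\section{Preliminaries}

\subsection{Finitary diagrams and bisimilarity}

\begin{definition}[\cite{Dubut}]
A \emph{finitary diagram} over a field $K$ consists of a finite poset, a space $V_c=K^{F(c)}$ for each element $c$, and a matrix $F_{cc'}\colon V_c\to V_{c'}$ for each $c\le c'$, such that $F_{cc}=1$ and $F_{c'c''}F_{cc'}=F_{cc''}$.
\end{definition}

We regard the two input diagrams as one diagram on the disjoint union $C=C_1\sqcup C_2$ of their posets. Throughout, $N=|C|$ and $n=\max_cF(c)$. An \emph{arrow} from $c$ to $d$ is an isomorphism $f\colon V_c\to V_d$, together with its endpoints. For a set $H$ of arrows, $H(c,d)$ denotes those from $c$ to $d$. We call $H$ \emph{covering} if every element of $C$ is an endpoint of an arrow of $H$ from $C_1$ to $C_2$.

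A \emph{response} at $(c,d)$ is a set $\sigma$ of at most $2N$ pairs $(c',d')$ with $c'\ge c$ and $d'\ge d$, in which every $c'\ge c$ is a first entry and every $d'\ge d$ is a second entry. Let $\Phi(H)(c,d)$ be the set of arrows $f$ from $c$ to $d$ for which there are a response $\sigma$ and arrows $g_{c'd'}\in H(c',d')$ with
\begin{equation}\label{eq:square}
 g_{c'd'}F_{cc'}=F_{dd'}f\qquad\text{for all }(c',d')\in\sigma .
\end{equation}
In this notation, the definition of \cite{Dubut} reads as follows.

\begin{definition}
A \emph{bisimulation} is a covering set $R$ of arrows from $C_1$ to $C_2$ with $R\subseteq\Phi(R)$. The problem $\Bisim_K$ asks whether one exists.
\end{definition}

\subsection{Fields and complexity classes}

Any input lies in a finitely generated field $K$, which we fix. It is a finite extension of $K_0=\Q(t_1,\dots,t_r)$ or $K_0=\F_p(t_1,\dots,t_r)$, where $r\ge0$. Elements are given by their coordinates in a fixed $K_0$-basis. These are quotients of polynomials with binary coefficients and unary exponents. All matrices are written out. \emph{Exponential} means at most $2^{\mathrm{poly}}$ in the input length.

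As in \cite{BDO}, $L\leNP L'$ means that for some polynomial-time function $f$, we have $x\in L$ iff $f(x,y)\in L'$ for some $y$ of polynomial length. We write $\leP$ for polynomial-time many-one reducibility. The problem $\Equ$ asks whether a circuit with gates $+,-,\times$ and constants $0,1$ computes the integer $0$. It is in $\mathsf{coRP}$ \cite{Sch} and is equivalent to identity testing for arithmetic circuits over $\mathbb Z$ \cite{ABKM}.

A language is in $\AM$ if it has an interactive proof with a constant number of rounds, even one with private coins \cite{GS,BM}. If a language in $\coAM$ is $\NP$-hard, then the polynomial hierarchy collapses \cite{BHZ}.

\subsection{Approximating bisimilarity}

Let $B_0$ be the set of all arrows and put $B_{k+1}=\Phi(B_k)$. A \emph{groupoid} is a set of arrows that contains the identities and is closed under inversion and composition.

A groupoid $H$ acts on the pairs $(e,M)$ with $e\in C$ and $M\colon K^m\to V_e$ linear: an arrow $h\in H(e,e')$ sends $(e,M)$ to $(e',hM)$. We write $[e,M]_H$ for the orbit. A pair $(c,u)$ with $u$ invertible is a \emph{frame}, and its \emph{profile} is $\pi_H(c,u)=\{[c',F_{cc'}u]_H : c'\ge c\}$. For every frame $(c,u)$ and every arrow $f$ from $c$ to $d$, the definition of $\Phi$ gives
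\begin{equation}\label{eq:profile}
 f\in\Phi(H)(c,d)\iff\pi_H(c,u)=\pi_H(d,fu).
\end{equation}
In particular $\Phi(H)$ is a groupoid, and hence so is every $B_k$. The next lemma is a form of the depth bound used in \cite{BDO}.

\begin{lemma}\label{lem:depth}
The diagrams are bisimilar iff $B_{2N}$ is covering.
\end{lemma}

\begin{proof}
Since $\Phi$ is monotone, a bisimulation is contained in every $B_k$. For the converse, it suffices to show $B_{2N}\subseteq B_{2N+1}$. Let $h(c)$ count the elements strictly above $c$. We prove by induction on $k$ that $B_k(c,d)\subseteq B_{k+1}(c,d)$ whenever $h(c)+h(d)\le k$. Given $f\in B_k(c,d)$, take a response witnessing this, or $\{(c,d)\}$ if $k=0$. For the pair $(c,d)$, use $g_{cd}=f$. Every other pair has $h(c')+h(d')\le k-1$, so its arrow from $B_{k-1}$ lies in $B_k$.
\end{proof}

\subsection{Changing the field}

\begin{lemma}\label{lem:field}
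\begin{enumerate}
\item Two diagrams over $K$ are bisimilar over an extension field iff they are bisimilar over $K$.
\item Let $K$ be the field of fractions of $R=\mathbb Z[t_1,\dots,t_r]$ or $R=\F_p[t_1,\dots,t_r]$. There is an exponential power of two $\Delta$, depending only on the input length, with the following property. Suppose a homomorphism $\varphi$ from $R$ to a field kills no nonzero polynomial of degree less than $\Delta$ (over $\mathbb Z$: with coefficients of absolute value less than $2^\Delta$). Then applying $\varphi$ to the input does not change the answer.
\end{enumerate}
\end{lemma}

\begin{proof}
Unfold the definition of $B_{2N}$. The diagrams are bisimilar iff one of finitely many linear systems has a solution in invertible matrices. Each system consists of equations \eqref{eq:square} along the edges of a forest of exponential size, and the possible forests depend only on the poset and the dimensions. Such a solution is an isomorphism between two representations of the forest. So the first claim follows from the Noether--Deuring theorem \cite{CR}: finite-dimensional modules that become isomorphic over an extension field are isomorphic.

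For the second claim, take one system and clear denominators. Cramer's rule, applied to a largest nonzero minor $\mu$, gives a basis of the solution space with entries in $R$. On a generic combination of this basis, the product of the determinants of the unknown matrices is a polynomial $Q$ with coefficients in $R$. The denominators, $\mu$, and the coefficients of $Q$ have exponential degree and bit length, uniformly over all systems. Choose $\Delta$ larger than these bounds. Then $\varphi$ maps our basis to a basis of the new solution space, and $\varphi(Q)\ne0$ iff $Q\ne0$. Over algebraic closures, these two conditions express solvability in invertible matrices. Now use the first claim.
\end{proof}

We will also use that $\Bisim_K\leP\Bisim_{K_0}$. This is Corollary~\ref{cor:scalars}, whose proof is independent of our upper bounds.

\subsection{Tools from computational group theory}

A \emph{straight-line program} computes a sequence of elements, each of which is a generator, the inverse of an earlier element, or the product of two earlier elements.

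\begin{theorem}\label{thm:tools}
Let $G$ be a finite group with a given list of generators.
\begin{enumerate}
\item (Babai and Szemer\'edi \cite{BS}) Every element of $G$ has a straight-line program of length $O((1+\log|G|)^2)$.
\item (Babai \cite{Babai}) If $G\le\GL_n(\F_q)$, one can sample an element of $G$ within statistical distance $\eta$ of uniform, in time polynomial in the input length and $\log(1/\eta)$.
\end{enumerate}
\end{theorem}

A \emph{generating system} of a finite groupoid $H$ specifies, for each connected component, a base point $b$, generators of the group $H(b,b)$, and an arrow $s_c\in H(b,c)$ for each $c$ in the component, with $s_b=1$. Every arrow from $c$ to $d$ is uniquely of the form $s_dhs_c^{-1}$ with $h\in H(b,b)$. A group $G$ needs at most $\log_2|G|$ generators. Hence, if the groups $H(b,b)$ have exponential order, there is a generating system with polynomially many arrows, and every arrow has a straight-line program of polynomial length over it.

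\section{Overview of results and techniques}

\subsection{Finite fields}

\begin{mainthm}[Theorem~\ref{thm:finite}]
$\Bisim_{\F_q}\in\NP\cap\coAM$, even if $\F_q$ is part of the input.
\end{mainthm}

\begin{proof}[Proof overview]
Generators of $B_{k+1}$ can be justified by short programs over generators of $B_k$. To certify non-bisimilarity, the prover has to show that no generators are missing. He does so by recovering a secret frame from its profile, up to an arrow of the groupoid he has announced.
\end{proof}

\subsection{Characteristic zero}

\begin{mainthm}[Theorems~\ref{thm:zero} and~\ref{thm:equ}]
If $K$ has characteristic zero, then $\Bisim_K\in\MA\cap\coAM$ and $\Equ\leP\Bisim_K\leNP\Equ$. In particular, $\Bisim_K\in\NP$ iff $\Equ\in\NP$.
\end{mainthm}

\begin{proof}[Proof overview]
The group $B_k(c,c)$ contains the unit group of an algebra that can be found by Gaussian elimination. We show that the index is only exponential, so short programs exist in the quotient. The numbers involved may be long, and we represent them by circuits. Reduction modulo a random prime gives the $\coAM$ bound.
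\end{proof}

\subsection{Infinite fields of positive characteristic}

\begin{mainthm}[Theorems~\ref{thm:pspace} and~\ref{thm:hard}]
If $K$ is infinite, finitely generated, and of positive characteristic, then $\Bisim_K$ is $\PSPACE$-complete.
\end{mainthm}

\begin{proof}[Proof overview]
Here the index can be doubly exponential, but the excess is a unipotent group. We handle it by polynomially many rounds of parallel linear algebra. For hardness, we realize additive groups spanned by exponentially many monomials $t^e$ and let the exponents encode configurations of a Turing machine.
\end{proof}

\subsection{A lower bound for all fields}

\begin{mainthm}[Theorem~\ref{thm:code}]
Code equivalence over $K$ and graph isomorphism reduce to $\Bisim_K$ in polynomial time.
\end{mainthm}

\begin{proof}[Proof overview]
In a diagram, all paths between two elements must carry the same map. We remove this restriction by a gadget in which consecutive maps compose to zero. Each column of a generator matrix can then be represented by one move. All our lower bounds use this gadget.
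\end{proof}

\section{An $\NP\cap\coAM$ upper bound over finite fields}

\begin{theorem}\label{thm:finite}
$\Bisim_{\F_q}\in\NP\cap\coAM$, even if the input specifies $\F_q$ by a prime and an irreducible polynomial.
\end{theorem}

\begin{proof}
\textbf{The certificate.} For $0\le k\le2N$, guess a set $\Gamma_k$ of polynomially many arrows. For each $f\in\Gamma_{k+1}$, guess a response and straight-line programs over $\Gamma_k$ for the arrows $g_{c'd'}$, and check \eqref{eq:square}. Accept if the groupoid generated by $\Gamma_{2N}$ is covering. The checks ensure inductively that $\Gamma_k\subseteq B_k$, so this is sound by Lemma~\ref{lem:depth}. For bisimilar diagrams, generating systems of the $B_k$ give a certificate of polynomial size, since $|B_k(c,c)|\le q^{n^2}$.

\medskip\noindent\textbf{The protocol for non-bisimilarity.} Put $H_0=B_0$. Merlin sends generating systems of groupoids $H_1,\dots,H_{2N}$, and Arthur checks that $H_{2N}$ is not covering. For all $k<2N$ and $c\in C$, Merlin also sends a set $R_k(c)\subseteq\{c':c'\ge c\}$. For each $c'\ge c$, he exhibits an arrow of $H_k$ that sends $(c',F_{cc'})$ to $(e,F_{ce})$ for some $e\in R_k(c)$. For $k\ge1$, he proves membership in $H_k$ by a straight-line program. Then Arthur runs the following tests for every $k<2N$.
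\begin{enumerate}
\item For each $c$, he secretly picks a uniform $e\in R_k(c)$ and sends a uniform element of $[e,F_{ce}]_{H_k}$. Merlin must name $e$.
\item He secretly picks a uniform $c\in C$ and then a uniform frame $(c,u)$. He sends, in random order, independent uniform elements of the orbits $[e,F_{ce}u]_{H_k}$ for $e\in R_k(c)$. Merlin names a frame $(d,v)$. Arthur then reveals $(c,u)$, and Merlin must give a straight-line program showing $vu^{-1}\in H_{k+1}(c,d)$.
\end{enumerate}
Each test is repeated $6N$ times with independent coins. All tests run in parallel, and Arthur accepts if Merlin passes all of them.

To sample from an orbit, Arthur applies a uniform arrow with the given source. This is elementary for $H_0$, and otherwise he uses Theorem~\ref{thm:tools}. The samples always lie in the correct sets, and we make the total statistical error of each test smaller than $1/(6N)$.

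\medskip\noindent\textbf{Completeness.} If the diagrams are not bisimilar, Merlin takes $H_k=B_k$ and lets $R_k(c)$ represent each orbit exactly once. Then he passes the first test. In the second test, he names any frame with the profile he sees, and passes by \eqref{eq:profile}.

\medskip\noindent\textbf{Soundness.} If the diagrams are bisimilar, then $B_{2N}\not\subseteq H_{2N}$. By monotonicity, there are $k$ and an arrow $f\in\Phi(H_k)(c,d)\setminus H_{k+1}(c,d)$. Assume for the moment that sampling is exact. If some set $R_k(\cdot)$ represents an orbit twice, Merlin fails the corresponding first test with probability at least $1/N$.

Otherwise, the distribution of the message in the second test depends only on the profile of the secret frame. For each $u$, the frames $(c,u)$ and $(d,fu)$ have the same profile but lie in different $H_{k+1}$-orbits. So Merlin's success probabilities for these two secrets sum to at most $1$. Averaging over $u$, he fails with probability at least $1/2$ conditioned on one of the choices $c,d$, and hence with probability at least $1/(2N)$.

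Allowing for the sampling error, one test fails with probability at least $1/(3N)$. Merlin names all his answers before any secret is revealed, and the secrets are independent given the messages. Thus Arthur accepts with probability at most $(1-1/(3N))^{6N}<1/3$.
\end{proof}

\section{The structure of bisimulations over infinite fields}

In this section, $K$ is any infinite field. An \emph{algebra} $A$ is a unital algebra of matrices, and $A^\times$ is its group of units. This group is Zariski dense in $A$. We use the standard fact that a surjection of finite-dimensional algebras is surjective on units.

\begin{definition}
A group $G\le\GL_m(K)$ has \emph{type} $(A,\varepsilon)$ if $A^\times$ is a subgroup of finite index in $G$ and $g^\varepsilon\in A$ for all $g\in G$. Here $A$ is an algebra and $\varepsilon$ is a positive integer.
\end{definition}

In this situation, $A^\times$ is closed and irreducible, so it is the identity component of $G$. In particular, it is normal. Define $A_0(c)=\End(V_c)$ and
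\[
 A_{k+1}(c)=\{f\in\End(V_c):\ \forall c'\ge c\ \ \exists h\in A_k(c'):\ hF_{cc'}=F_{cc'}f\}.
\]
Suppose that $F(c)=F(d)$, that $\sigma$ is a response at $(c,d)$, and that $s=(s_{c'd'})$ is a family of arrows of $B_k$ indexed by $\sigma$. Let $\Sigma(\sigma,s)$ be the linear system \eqref{eq:square} in the unknowns $f$ and $g_{c'd'}\in s_{c'd'}A_k(c')$. A solution is \emph{invertible} if all its matrices are.

\begin{lemma}\label{lem:type}
The group $B_k(c,c)$ has type $(A_k(c),(N!)^k)$. The set $B_{k+1}(c,d)$ consists of the entries $f$ of the invertible solutions of the systems $\Sigma(\sigma,s)$. All invertible solutions of one system give the same coset $fA_{k+1}(c)^\times$.
\end{lemma}

\begin{proof}
The first claim is clear for $k=0$. Assume it for $k$. Then the second claim follows from the definition of $\Phi$. Two invertible solutions $(f,g)$ and $(f',g')$ of \eqref{eq:square} for the same $\sigma$ satisfy
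\begin{equation}\label{eq:quotient}
 (g_{c'd'}^{-1}g'_{c'd'})F_{cc'}=F_{cc'}(f^{-1}f').
\end{equation}
Every $c'\ge c$ occurs in $\sigma$, so this proves the third claim.

The set $A_{k+1}(c)$ is a projection of the algebra of tuples $(f,(h_{c'})_{c'\ge c})$ with $h_{c'}\in A_k(c')$ and $h_{c'}F_{cc'}=F_{cc'}f$. Since units lift, $A_{k+1}(c)^\times\subseteq B_{k+1}(c,c)$. The index is finite, because there are only finitely many different systems $\Sigma(\sigma,s)$.

Finally, let $f\in B_{k+1}(c,c)$. By \eqref{eq:profile}, right multiplication by $f$ permutes the at most $N$ orbits in $\pi_{B_k}(c,1)$. So $f^{N!}$ fixes each of them. That is, for every $c'\ge c$ there is $h\in B_k(c',c')$ with $hF_{cc'}=F_{cc'}f^{N!}$. Taking $(N!)^k$-th powers gives $f^{(N!)^{k+1}}\in A_{k+1}(c)$.
\end{proof}

Counting the systems gives only a doubly exponential bound on the index. To do better, we adapt Burnside's trace argument for linear groups of finite exponent. The theorems of Clifford, Skolem--Noether, and Burnside used below are classical; see, e.g., \cite{CR}.

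\begin{lemma}\label{lem:index}
Let $K$ be algebraically closed and let $G\le\GL_m(K)$ have type $(A,\varepsilon)$. Let $J$ be the Jacobson radical of the algebra spanned by $G$, and put $P=G\cap(1+J)$. Then
\[
 [G:A^\times P]\le m!\,(\varepsilon\, m!)^{m^3}.
\]
In characteristic zero, $P\subseteq A^\times$.
\end{lemma}

\begin{proof}
The group $P$ is the kernel of the action of $G$ on the direct sum $V$ of the composition factors of $K^m$. We replace $G$ and $A$ by their images on $V$. Since units lift, we may thus assume that $V$ is a faithful semisimple $G$-module and bound $[G:A^\times]$.

By Clifford's theorem, $V$ is semisimple over the normal subgroup $A^\times$, hence over $A$. So $V=\bigoplus_iS_i\otimes M_i$ and $A=\bigoplus_i\End(S_i)\otimes1$. The group $G$ permutes these summands, and the kernel $G_1$ of this action has index at most $m!$. By the Skolem--Noether theorem, the elements of $G_1$ have the form $\bigoplus_ia_i\otimes b_i$. Let $Z\trianglelefteq G_1$ consist of the elements of the form $\bigoplus_i1\otimes b_i$ with all $\det b_i=1$. Rescaling the tensor factors shows that $G_1=A^\times Z$.

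For an element of $Z$, each $b_i^\varepsilon$ is a scalar matrix of determinant one. Hence the exponent of $Z$ divides $\varepsilon'=\varepsilon\,m!$. By Clifford's theorem, applied twice, $V$ is semisimple over $Z$. Consider a simple summand of dimension $\mu$. By Burnside's theorem, there are $z_1,\dots,z_{\mu^2}\in Z$ that span all its linear endomorphisms. The action of $z\in Z$ on this summand is determined by the traces of the $zz_j$ on it. Each trace is a sum of $\mu$ roots of $x^{\varepsilon'}-1$, so there are at most $(\varepsilon')^{\mu^3}$ possible actions. Multiplying over the summands gives $|Z|\le(\varepsilon')^{m^3}$.

In characteristic zero, a unipotent $u\in G$ equals $\exp(\varepsilon^{-1}\log u^\varepsilon)$. This is a polynomial in $u^\varepsilon\in A$.
\end{proof}

\begin{corollary}\label{cor:index}
In characteristic zero, the index $[B_k(c,c):A_k(c)^\times]$ is exponential for all $k\le2N$.
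\end{corollary}

\begin{proof}
Put $G=B_k(c,c)$, $A=A_k(c)$, and $\bar A=A\otimes\bar K$. The group $G\bar A^\times$ has type $(\bar A,(N!)^k)$, and $G\bar A^\times/\bar A^\times\cong G/A^\times$. Apply Lemma~\ref{lem:index}.
\end{proof}

\section{An $\MA\cap\coAM$ upper bound in characteristic zero}

\begin{theorem}\label{thm:zero}
If $K$ is finitely generated of characteristic zero, then $\Bisim_K\leNP\Equ$ and $\Bisim_K\in\MA\cap\coAM$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:scalars}, we may assume $K=\Q(t_1,\dots,t_r)$. The substitution $t_i=2^{2\Delta^i}$ is a Kronecker substitution followed by evaluation beyond the Cauchy root bound, so Lemma~\ref{lem:field} applies to it. We may therefore work over $\Q$, with numerators and denominators given by circuits of polynomial size.

Put $\nu=(2N+1)n$. On the solution space of a system $\Sigma(\sigma,s)$, the product of the determinants has degree at most $\nu$. If an invertible solution exists, there is consequently one on the \emph{grid} of combinations of any given basis with coefficients in $\{0,\dots,\nu\}$.

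\medskip\noindent\textbf{The nondeterministic algorithm.} Compute all $A_k(c)$ for $k\le 2N$ by Gaussian elimination. Let $\Gamma_0$ consist of the identity matrices between all elements of equal dimension. For $k=0,\dots,2N-1$, construct $\Gamma_{k+1}$ by doing the following polynomially many times. Guess $c,d$, a response $\sigma$, and straight-line programs of polynomial length over $\Gamma_k$ for a family $s$. Solve $\Sigma(\sigma,s)$, guess a grid point, check that it is invertible, and add its entry $f$ to $\Gamma_{k+1}$. Finally, accept if the groupoid generated by $\Gamma_{2N}$ is covering.

By Lemma~\ref{lem:type}, $\Gamma_k\subseteq B_k$, so the algorithm is sound. For completeness, note that an arrow in $B_k(c,d)$ conjugates the identity component $A_k(c)^\times$ onto $A_k(d)^\times$. Hence the cosets $sA_k(c)^\times$ form a quotient groupoid of $B_k$. Its groups have exponential order by Corollary~\ref{cor:index}. Suppose that $\Gamma_k$ contains representatives of a generating system of this quotient, as $\Gamma_0$ does. Then short programs over $\Gamma_k$ reach every coset. Since $\Sigma(\sigma,s)$ depends only on $\sigma$ and the cosets of the $s_{c'd'}$, the algorithm can set up every such system. By Lemma~\ref{lem:type}, it can then represent any desired coset of $B_{k+1}$. So it can choose $\Gamma_{k+1}$ with the same property.

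\medskip\noindent\textbf{The reduction.} This algorithm uses polynomially many field operations and zero tests. We store each number as a pair of division-free circuits and guess the outcomes of the tests. A nonzero integer computed by a circuit of size $\ell$ has $2^{O(\ell)}$ bits, so it is nonzero modulo some number with $O(\ell)$ bits. We guess such moduli to verify the outcomes ``nonzero''. If all checks succeed and the algorithm accepts, we output a circuit for the sum of the squares of all numerators claimed to be zero. Otherwise, we output $1$. This proves $\Bisim_K\leNP\Equ$. Since $\Equ\in\mathsf{coRP}$, we get $\Bisim_K\in\MA$.

\medskip\noindent\textbf{Reduction modulo a prime.} Consider the following deterministic variant, which is needed only for the analysis. At each level, it keeps one representative of every coset. It tries all responses, all families of representatives, and all grid points, and removes duplicates by testing $f^{-1}f'\in A_{k+1}(c)$. By Lemma~\ref{lem:type}, it decides bisimilarity over every infinite field in which $0,\dots,\nu$ are distinct.

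Over $\Q$, this variant performs exponentially many operations, by Corollary~\ref{cor:index}. The numbers in Gaussian elimination are quotients of minors, so bit lengths grow by a polynomial factor per level and remain exponential. Call a prime $p$ \emph{bad} if $p\le\nu$ or if $p$ divides the numerator or denominator of an input entry or intermediate value, ignoring zero numerators. There are only exponentially many bad primes. For every other prime, the run over $\bar\F_p$ is the reduction of the run over $\Q$ and gives the same answer. By Lemma~\ref{lem:field}, this is also the answer over $\F_p$.

A random prime with a sufficiently large polynomial number of bits is bad with probability less than $1/100$. Arthur chooses one, reduces the input, and runs the protocol of Theorem~\ref{thm:finite}. Hence $\Bisim_K\in\coAM$.
\end{proof}

\section{A PSPACE upper bound in positive characteristic}

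By Corollary~\ref{cor:scalars}, we may assume $K=\F_p(t_1,\dots,t_r)$. Fix a power $q$ of $p$ such that $q-1$ has an odd prime factor $\ell$, and a generator $\gamma$ of $\F_q^\times$. Then $x^{\ell^j}-\gamma$ is irreducible over $\F_q$ for all $j$ \cite[Theorem 3.75]{LN}. Let $E=\F_q[x]/(x^{\ell^j}-\gamma)$, where $\ell^j\ge\Delta^r$ is exponential and large enough for $E$ to contain the grids used below. By Lemma~\ref{lem:field}, substituting $t_i=x^{\Delta^{i-1}}$ preserves the answer. We consider the groupoids $B_k$ over $\bar E$, but store only matrices over $E$.

A \emph{step} is a computation with polynomial work space, whose read-only input and write-only output have exponential length. Exponentially many independent calls of a step form one step. Polynomially many consecutive steps can be composed in polynomial space by recomputing intermediate bits on demand, provided all intermediate results obey one exponential length bound.

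Iterated products, ranks, kernels, solutions of linear systems, and the selection of a basis from a list are steps for data of exponential size over $E$. To see this, write the elements of $E$ as matrices over $\F_p$ and use the $\mathsf{NC}$ algorithms of \cite{BGH,Mul}. Semilinear equations over $E$ are $\F_p$-linear, so they can be solved in the same way. We call a procedure \emph{efficient} if it takes polynomially many steps and lengthens its nonempty lists of generators by at most an exponential factor, which does not depend on their length.

\subsection{Moving subspaces by unipotent groups}

\begin{lemma}\label{lem:unipotent}
Let $H\le\GL_m(E)$ be a group of upper unitriangular matrices given by generators, with $m$ polynomial. Let $H$ act linearly on a space $U$ of exponential dimension, by matrices computable in one step. Suppose we are given a chain $0=U_0\subseteq\dots\subseteq U_s=U$ of polynomial length with $(h-1)U_i\subseteq U_{i-1}$ for all $h\in H$. For subspaces $I,I'\subseteq U$, we can efficiently find $h\in H$ with $hI'=I$, or decide that none exists. We can also efficiently find generators of the stabilizer of $I$.
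\end{lemma}

\begin{proof}
For $i\le j$, put $I_{ij}=(I\cap U_j)+U_i$, and define $I'_{ij}$ likewise. Then $I_{ii}=U_i$ and $I_{0s}=I$. We process the pairs $i<j$ in order of increasing $j-i$. Along the way, we move $I'$ by group elements so that $I'_{ij}=I_{ij}$ for all processed pairs, and we replace $H$ by the stabilizer of these subspaces. Any element of the original group that sends the current $I'$ to $I$ lies in the current $H$.

If $j=i+1$, then $H$ fixes $I'_{ij}$, and we just compare it with $I_{ij}$. Otherwise, put
\[
 Q=I_{i+1,j}/I_{i,j-1},\qquad Q'=I_{i+1,j-1}/I_{i,j-1}.
\]
By the modular law, the images of $I_{ij}$ and $I'_{ij}$ are both complements of $Q'$ in $Q$. The group $H$ acts trivially on $Q'$, which is a quotient of $U_{i+1}/U_i$. It also acts trivially on $Q/Q'$, which embeds in $U_j/U_{j-1}$. So $\tau(h)=h-1$ defines a homomorphism from $H$ to the additive group $\operatorname{Hom}(Q/Q',Q')$, and $h$ acts on the affine space of complements as translation by $\tau(h)$. Linear algebra over $\F_p$ now finds an element sending $I'_{ij}$ to $I_{ij}$, or shows that there is none.

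The new group is $\ker\tau$. To generate it, select generators $h_1,\dots,h_b$ whose images form an $\F_p$-basis of $\tau(H)$. Here $b\le m^2\log_p|E|$ is exponential. Multiply every generator of $H$ by a product of powers of the $h_i$ to bring it into $\ker\tau$. Let $Z$ consist of the resulting elements, all $h_i^p$, and all $[h_i,h_{i'}]$. Let $W\subseteq\ker\tau$ be generated by the iterated commutators
\[
 [z,h_{i_1},\dots,h_{i_l}],\qquad z\in Z,\quad 0\le l<m.
\]
Longer commutators are trivial, so every $h_i$ normalizes $W$. As $Z\subseteq W$, the subgroup $W$ is normal, and $H/W$ is elementary abelian of order at most $p^b$. Hence $W=\ker\tau$. The list has grown by a factor of at most $(b+2)^{O(m)}$, as required. Running the procedure with $I'=I$ gives the stabilizer.
\end{proof}

\subsection{Testing conjugacy}

A \emph{description} of a group $G\le\GL_m(\bar E)$ of type $(A,\varepsilon)$ consists of a basis of $A$ with entries in $E$ and a list $\Gamma\subseteq\GL_m(E)$ with $G=\langle\Gamma\rangle A^\times$.

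\begin{lemma}\label{lem:conjugacy}
Suppose that $m$ is polynomial and $\varepsilon$ is exponential. Given a description of $G$ and $X,Y\in E^{m\times m}$, we can efficiently decide whether $gXg^{-1}=Y$ for some $g\in G$, and if so find such a $g$ over $E$. We can also efficiently compute a description of the centralizer of $X$ in $G$.
\end{lemma}

\begin{proof}
\textbf{Decomposing $G$.} Compute the algebra generated by $A$ and $\Gamma$, and its radical $J$. By \cite{CIW}, the radical of a matrix algebra can be found with polynomially many field operations and systems of semilinear equations. Since $E$ is perfect, it suffices to do this over $E$. Change the basis so that $J$ is strictly upper triangular.

With $P$ as in Lemma~\ref{lem:index}, the normal subgroup $G_1=A^\times P$ has exponential index. It equals $G\cap(A+J)$, so for elements of $G$, membership in $G_1$ is a linear condition. Start with the list $\{1\}\cup\Gamma$. Alternately discard repeated cosets of $G_1$ and form all products of two entries. After polynomially many rounds, we have a transversal $\Theta\subseteq\langle\Gamma\rangle$ containing $1$. Form the Schreier generators of $\langle\Gamma\rangle\cap G_1$. Write each as $a+y$ with $a\in A$ and $y\in J$, and replace it by $a^{-1}(a+y)\in P$. These matrices generate a unitriangular group $H$ with
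\[
 G=\bigcup_{\theta\in\Theta}A^\times H\theta .
\]

\noindent\textbf{Encoding orbits by subspaces.} Let $O(X)=\{aXa^{-1}:a\in A^\times\}$. This is a linear projection of the variety $\{(a,a',Z):a\in A,\ aa'=1,\ Z=aXa'\}$. By the B\'ezout inequality, its closure has degree at most $D=4^{m^2}$. It is therefore the zero set of polynomials of degree at most $D$ \cite{Heintz}.

Let $U$ be the space of polynomials over $E$ of degree at most $D$ in the entries $z_{ij}$ of $Z$. Its dimension is exponential. Let $I(X)\subseteq U$ consist of those that vanish on $O(X)$. For $\psi\in U\otimes\bar E$, the expression $\det(a)^{D+1}\psi(aXa^{-1})$ is a polynomial on $A$ of degree at most $m(D+1)$, and it vanishes at singular $a$. So vanishing on $O(X)$ can be tested at the invertible points of a grid with $m(D+1)+1$ values from $E$ per coordinate. This computes $I(X)$, and shows that its zero set is the closure of $O(X)$. Orbits are open in their closures, so
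\[
 O(X)=O(Y)\iff I(X)=I(Y).
\]
The group $H$ acts on $U$ by $(h\psi)(Z)=\psi(h^{-1}Zh)$. Since $H$ normalizes $A$, we have $hI(X)=I(hXh^{-1})$.

\medskip\noindent\textbf{A short chain.} Give $z_{ij}$ the weight $w_{ij}=m+j-i$. Then $hz_{ij}-z_{ij}$ is a combination of variables of smaller weight. Let $\delta(e)$ be the sum of the base-$p$ digits of $e$, and give the monomial $\prod z_{ij}^{e_{ij}}$ the weight $\sum w_{ij}\delta(e_{ij})$. Write each $z_{ij}^{e_{ij}}$ as a product of $\delta(e_{ij})$ factors of the form $z_{ij}^{p^l}$. As the Frobenius map is additive, $h$ sends such a factor to itself plus a combination of $p^l$-th powers of variables of smaller weight. Since $\delta$ is subadditive, $h-1$ sends every monomial to a combination of monomials of smaller weight. All weights are at most $2m^3p(1+\log_pD)$, which is polynomial. Thus Lemma~\ref{lem:unipotent} applies, with $U_i$ spanned by the monomials of weight less than $i$.

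\medskip\noindent\textbf{Solving the problem.} For each $\theta\in\Theta$, look for $h\in H$ with $hI(\theta X\theta^{-1})=I(Y)$. A conjugating element exists iff one of these searches succeeds. In that case, put $X'=h\theta X(h\theta)^{-1}$. Solve $aX'=Ya$ for $a\in A$, find an invertible solution on a grid, and return $g=ah\theta$.

For the centralizer, take $Y=X$. List one solution $ah\theta$ for each successful $\theta$, and one solution $ah$ for each generator $h$ of the stabilizer of $I(X)$ in $H$. Any element of the centralizer can be moved into $G_1$ using a solution of the first kind, and then into $A^\times$ using solutions of the second kind. So this list and the algebra $\{a\in A:aX=Xa\}$ form a description.
\end{proof}

\begin{theorem}\label{thm:pspace}
$\Bisim_K\in\PSPACE$ for every finitely generated field $K$.
\end{theorem}

\begin{proof}
Characteristic zero is covered by Theorem~\ref{thm:zero}, so we work in the setting above. For $k=0,\dots,2N$, we compute a description of every $B_k(c,c)$ and a matrix $s_{cd}$ over $E$ in every nonempty $B_k(c,d)$, with $s_{cc}=1$. This is trivial for $k=0$.

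Let $F(c)=F(d)$, and let $\sigma$ be a response at $(c,d)$ with all $B_k(c',d')$ nonempty. Substituting $g_{c'd'}=s_{c'd'}h_{c'd'}$ turns \eqref{eq:square} into
\[
 h_{c'd'}F_{cc'}f^{-1}=s_{c'd'}^{-1}F_{dd'},\qquad h_{c'd'}\in B_k(c',c').
\]
These equations say that an element of the block diagonal group $\GL(V_c)\times\prod_{(c',d')\in\sigma}B_k(c',c')$ conjugates $X$ to $Y$. Here $X$ and $Y$ have the blocks $F_{cc'}$ and $s_{c'd'}^{-1}F_{dd'}$, respectively, below the diagonal in the first block column, and are zero elsewhere. By Lemma~\ref{lem:type}, we may apply Lemma~\ref{lem:conjugacy} with $m\le(2N+1)n$ and $\varepsilon=(N!)^k$. Doing so for all responses in parallel gives an element of every nonempty $B_{k+1}(c,d)$.

By \eqref{eq:quotient}, $B_{k+1}(c,c)$ is generated by one solution $f$ for each solvable response at $(c,c)$, together with the projection to $\GL(V_c)$ of the centralizer for the response $\{(c',c'):c'\ge c\}$. The algebra of this centralizer projects onto $A_{k+1}(c)$, so we obtain a description.

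Each level takes polynomially many steps and lengthens the lists by a fixed exponential factor. All $2N$ levels can therefore be composed in polynomial space. Finally, we apply Lemma~\ref{lem:depth}.
\end{proof}

\section{Hardness of bisimilarity}

\subsection{From networks to diagrams}

\begin{definition}
A \emph{network} is a finite acyclic directed multigraph with a space $W_v=K^{n_v}$ at every vertex $v$, and with a label and a linear map $M_a\colon W_v\to W_{v'}$ on every edge $a\colon v\to v'$. We recursively define $S(v,w)$ as the set of isomorphisms $f\colon W_v\to W_w$ with the following property. For every edge $a\colon v\to v'$ there are an edge $b\colon w\to w'$ with the same label and a $g\in S(v',w')$ with $gM_a=M_bf$; and for every edge $b$ leaving $w$ there are such $a$ and $g$.
\end{definition}

Different paths in a network need not carry the same map.

\begin{lemma}\label{lem:network}
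Given a network and vertices $v,w$, we can construct in polynomial time two finitary diagrams that are bisimilar iff $S(v,w)\ne\emptyset$.
\end{lemma}

\begin{proof}
\textbf{The posets.} Add two auxiliary edges with a common new label, ending in $v$ and $w$. We describe the diagram for $v$; the other one is analogous. Its \emph{main elements} are the pairs $x=(a,i)$ for which there is a path $a_0,\dots,a_i=a$ that starts with the auxiliary edge into $v$. Write $W_x$ for the space at the head of $a$. Each main element has three \emph{private elements} $x^1,x^2,x^3$. The order is generated by $x<x^j$ and by $(a,i)<(b,i+1)$ whenever $b$ leaves the head of $a$.

The \emph{colour} of $x$ consists of the label of $a$, the level $i$, and $\dim W_x$. The colour of $x^j$ consists of these data and $j$.

\medskip\noindent\textbf{The maps.} Put $W_x\oplus W_x\oplus Z$ at $x$ and $W_x\oplus Z$ at $x^j$. The padding space $Z$ depends on the colour. We choose it so that two elements of the two diagrams have equal dimension iff they have equal colour. Polynomial dimensions suffice. The step from $x$ to a main element $(b,i+1)$ carries the map
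\[
 (y,y',z)\mapsto(M_by',0,0).
\]
The steps to $x^1,x^2,x^3$ send $(y,y',z)$ to $(y,0)$, $(y',0)$, and $(y-y',0)$, respectively. Two consecutive steps between main elements compose to zero, and every path to $x^j$ passes through $x$. Hence composites depend only on their endpoints, and we have defined a diagram.

\medskip\noindent\textbf{Correctness.} Suppose $S(v,w)\ne\emptyset$. Take main elements $x,\tilde x$ of equal colour, one from each diagram, with heads $v',w'$. For every $f\in S(v',w')$, relate $x$ to $\tilde x$ by $f\oplus f\oplus1$ and $x^j$ to $\tilde x^j$ by $f\oplus1$. Each generating step is matched by a generating step, so by composition all moves are matched. The least elements are related, so the relation is covering.

Conversely, take a bisimulation. It preserves colours. Suppose that it relates main elements $x,\tilde x$ by $\phi$. The move to $x^j$ can only be answered by $\tilde x^j$. Thus $\phi$ preserves the three kernels $\{y=0\}$, $\{y'=0\}$, and $\{y=y'\}$. It follows that $\phi$ preserves $Z$ and induces a map of the form $f\oplus f$ modulo $Z$. A move from $x$ to a main element $(a',i+1)$ on the next level must be answered by some $(b',i+1)$ with the same label, and vice versa. If the arrow relating these two induces $f'\oplus f'$, then commutativity gives $f'M_{a'}=M_{b'}f$. By downward induction on the level, $f$ belongs to $S$. The two least elements must be related to each other, so $S(v,w)\ne\emptyset$.
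\end{proof}

We say that a vertex $w$ \emph{realizes} the group $S(w,w)$. For example, a sink realizes $\GL(W_w)$.

\begin{lemma}\label{lem:equations}
Let $w_1,\dots,w_s$, not necessarily distinct, realize $G_1,\dots,G_s$. Consider a system of equations of the form $g_jM=M'g_i$ in unknowns $g_i\in G_i$. We can add vertices $u,u'$ such that $S(u,u')$ is the set of solutions $g_1\oplus\dots\oplus g_s$. If $M=M'$ in every equation, we can also realize the projection of the solution group to $G_1$. The added part has size polynomial in the size of the system and the dimensions of the $W_{w_i}$, independently of the rest of the network.
\end{lemma}

\begin{proof}
By introducing copies of unknowns, we may assume $i\ne j$ in every equation. Give $u$ the space $\bigoplus_iW_{w_i}$ and the following edges, with pairwise distinct labels. For each $i$, there is an edge to $w_i$ carrying the projection. For each equation, there is an edge to a sink carrying $y\mapsto y_j-My_i$. Define $u'$ in the same way, with the same labels and with $M'$ in place of $M$.

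The projections force an element of $S(u,u')$ to be $\bigoplus_ig_i$ with $g_i\in G_i$. An equation edge requires an invertible $g$ with $g(y_j-My_i)=g_jy_j-M'g_iy_i$ for all $y$. This holds iff $g=g_j$ and $g_jM=M'g_i$. For the second claim, add a vertex with space $W_{w_1}$ and a single edge to $u$ carrying the inclusion.
\end{proof}

\begin{corollary}\label{cor:scalars}
For a fixed finite extension $K/K_0$, we have $\Bisim_K\leP\Bisim_{K_0}$.
\end{corollary}

\begin{proof}
View $K$-spaces as $K_0$-spaces. The group $\GL_m(K)$ is the centralizer of the multiplications by a basis of $K$, so some vertex $z_m$ realizes it over $K_0$. Add vertices $(c,k)$ with space $V_c$ for $0\le k\le2N$. Give each an edge to $z_{F(c)}$ with label $0$ carrying the identity. For $c\le c'$, add edges $(c,k+1)\to(c',k)$ with label $1$ carrying $F_{cc'}$. By induction, $S((c,k),(d,k))=B_k(c,d)$. For $i=1,2$, add a vertex $v_i$ with the zero space and with edges labelled $1$ to all $(c,2N)$, $c\in C_i$. Then $S(v_1,v_2)\ne\emptyset$ iff $B_{2N}$ is covering. Apply Lemma~\ref{lem:network}.
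\end{proof}

\subsection{Code equivalence}

\emph{Code equivalence} asks, for two matrices in $K^{k\times m}$ of rank $k\ge1$, whether an element of $\GL_k(K)$ maps the multiset of columns of one to that of the other. Graph isomorphism reduces to it over $\F_2$ \cite{PR} and over every field \cite[Lemma 2.4]{Gro}.

\begin{theorem}\label{thm:code}
Code equivalence over $K$ and graph isomorphism are $\leP$-reducible to $\Bisim_K$.
\end{theorem}

\begin{proof}
The scalar matrices in $\GL_2(K)$ form a centralizer, so some vertex $w$ realizes them. For each input matrix, create a vertex with space $K^k\oplus K$. For each distinct column $a$, give it an edge to $w$ that carries $(y,z)\mapsto(a^Ty,z)$ and is labelled by the multiplicity of $a$.

An equivalence of the codes gives an element of $S$ between these two vertices. Conversely, let $f$ be such an element. The second coordinate shows that all edges are matched using the same scalar, and by scaling $f$ we may take it to be $1$. Since the columns span $K^k$, we get $f=f_1\oplus1$. The matching conditions now say that $f_1^T$ maps the columns of the second matrix onto those of the first, preserving multiplicities. Lemma~\ref{lem:network} completes the reduction.
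\end{proof}

\subsection{Representing additive groups}

For $x\in K^m$ with $m\ge1$, let $\tau_x(z,y)=(z,y+zx)$ on $K\oplus K^m$. We say that an additive subgroup $\Lambda\le K^m$ is \emph{represented} if some vertex realizes the group $T(\Lambda)=\{\alpha\tau_x:\alpha\in K^\times,\ x\in\Lambda\}$.

\begin{lemma}\label{lem:additive}
Each of the following can be done by adding a part whose size is polynomial in the dimensions and coefficients involved, independently of the rest of the network.
\begin{enumerate}
\item Represent $K^m$, and in characteristic $p$ also $\F_p\le K$.
\item Given represented groups $\Lambda_1,\dots,\Lambda_s$ and a matrix $M$, represent the projection to $\Lambda_1$ of $\{x\in\Lambda_1\times\dots\times\Lambda_s:Mx=0\}$.
\item Given a represented group $\Lambda$ and a vector $x$, construct $u,u'$ with $S(u,u')\ne\emptyset$ iff $x\in\Lambda$.
\end{enumerate}
\end{lemma}

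\begin{proof}
We use Lemma~\ref{lem:equations}. The group $T(K^m)$ is the centralizer of the maps $(z,y)\mapsto(0,ze_i)$ for $1\le i\le m$. For $\F_p$, take a vertex with an identity edge to a vertex realizing $T(K)$. Give it $p$ further edges to a sink, with a common new label and the maps $(z,y)\mapsto y-jz$ for $j\in\F_p$. The matrix $\alpha\tau_x$ permutes these forms up to scalars iff $x\in\F_p$.

For any matrix $L$, the equation $\beta\tau_y(1\oplus L)=(1\oplus L)\alpha\tau_x$ holds iff $\alpha=\beta$ and $y=Lx$. For the second claim, take unknowns $x_i\in\Lambda_i$ and unrestricted vectors $x,y$. Using such equations, require that $x_i$ is the $i$-th block of $x$, that $y=Mx$, and that $y=0x$.

For the third claim, use the equation $g_2\binom10=\binom1xg_1$ with $g_1\in\GL_1(K)$ and $g_2\in T(\Lambda)$.
\end{proof}

In particular, we can represent the sum of two represented groups, and the composition of two represented relations in $K^2$, by adding a part of constant size when the dimension is bounded. For $a\in K$, write $\Lambda_a=\{(x,ax):x\in K\}$.

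\begin{theorem}\label{thm:equ}
If $K$ has characteristic zero, then $\Equ\leP\Bisim_K$.
\end{theorem}

\begin{proof}
We represent $\Lambda_a$ for the value $a$ of each gate in turn. The groups $\Lambda_0$ and $\Lambda_1$ are given by linear equations. The group $\Lambda_{ab}$ is the composition of $\Lambda_a$ and $\Lambda_b$, and
\[
 \Lambda_{a\pm b}=\{(x,y\pm y'):(x,y)\in\Lambda_a,\ (x,y')\in\Lambda_b\}.
\]
Each gate adds a part of constant size. The output $a$ is zero iff $(1,0)\in\Lambda_a$. Now apply Lemmas~\ref{lem:additive} and~\ref{lem:network}.
\end{proof}

\begin{theorem}\label{thm:hard}
If $K$ is infinite, finitely generated, and of characteristic $p>0$, then $\Bisim_K$ is $\PSPACE$-hard.
\end{theorem}

\begin{proof}
Fix an element $t\in K$ that is transcendental over $\F_p$. Consider a deterministic machine that is confined to a binary tape of polynomial length. We may assume that it has a unique accepting configuration and that halting configurations are their own successors. Encode configurations as integers with $\ell$ bits, where $\ell$ is polynomial, with separate blocks for the tape, the state, and the head position.

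Let $\rho$ range over the polynomially many triples of state, head position, and scanned bit. The set $Q_\rho$ of configurations with triple $\rho$ is obtained by fixing some of the $\ell$ bits. These sets partition the configurations. On $Q_\rho$, a step of the machine adds a constant integer $\delta_\rho$ with $|\delta_\rho|<2^\ell$.

Starting from $\Lambda_t$ and $\Lambda_{t^{-1}}$, repeated squaring represents $\Lambda_{t^\delta}$ for any $|\delta|<2^\ell$ with $O(\ell)$ compositions. So Lemma~\ref{lem:additive} lets us use multiplication by such powers. Next, we represent
\[
 L_\rho=\operatorname{span}_{\F_p}\{t^e:e\in Q_\rho\}.
\]
Start with $L=\F_p$. For $j=0,\dots,\ell-1$, replace $L$ by $L$, by $t^{2^j}L$, or by $L+t^{2^j}L$, according to whether bit $j$ is fixed to $0$, fixed to $1$, or free. Then represent
\[
 R_0=\Bigl\{\Bigl(\sum_\rho x_\rho,\ \sum_\rho t^{\delta_\rho}x_\rho\Bigr):x_\rho\in L_\rho\Bigr\}.
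\]
The powers of $t$ are linearly independent over $\F_p$. Hence $R_0$ is the graph of the $\F_p$-linear endomorphism of $\bigoplus_\rho L_\rho$ that sends $t^e$ to $t^{e'}$, where $e'$ is the successor of the configuration $e$.

Finally, represent $R_{i+1}=R_i\circ R_i$ for $i<\ell$. The relation $R_\ell$ performs $2^\ell$ steps of the machine. Let $e_0$ and $e_1$ be the initial and the accepting configuration. The machine accepts iff $(1,1)$ lies in the represented group $\{(x,y):(t^{e_0}x,t^{e_1}y)\in R_\ell\}$. We have used Lemma~\ref{lem:additive} polynomially many times, with coefficients of constant size. Lemma~\ref{lem:network} therefore gives a polynomial-time reduction.
\end{proof}

\section{Conclusions}

Bisimilarity of finitary diagrams is in $\PSPACE$ over every finitely generated field, and it is $\PSPACE$-complete over the infinite ones of positive characteristic. Over the others, it behaves like an isomorphism problem: it is hard for code equivalence, but lies in $\NP\cap\coAM$ over finite fields and in $\MA\cap\coAM$ in characteristic zero. In these two cases, we have not proved completeness for any class under deterministic reductions. Does bisimilarity over a fixed finite field reduce to code equivalence? Over $\Q$, does it do so under randomized reductions?

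\end{document}
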